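# A Nash–Kuiper theorem for feedback Nash equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite-horizon differential game of Bressan and Priuli with $m\ge2$ players in any dimension $n>m$. Feedback Nash equilibria exist for $C^1$-generic costs, with no smallness, monotonicity or convexity assumption. When the gradients of the costs are linearly independent, the strategies can be taken continuous. Continuous feedback $\varepsilon$-equilibria exist for all Lipschitz costs. These results rest on convex integration for *classical* solutions of the Hamilton–Jacobi system. Up to the difference between strict and non-strict inequalities, we characterize the $C^1$ maps that are limits of such solutions with locally bounded gradients. We also solve the ill-posed finite-horizon problem globally in time, and prove stability and local non-uniqueness for nondegenerate control-affine games.

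## 1. Introduction

### 1.1 The game

There are $m\ge 2$ players and a state $x\in\mathbb R^n$. The dynamics and the cost of player $i$ are

$$\dot x=\alpha_1+\dots+\alpha_m,\qquad \int_0^\infty e^{-t}\Big[h_i(x)+\tfrac12k_i(x)|\alpha_i|^2\Big]dt. \tag{1}$$

The weights $k_i$ are continuous, with $0<k_-\le k_i\le k_+$. The map $h=(h_1,\dots,h_m)$ is continuous and grows at most linearly. For $n=1$ this is the game studied in [BP], and we use that paper's definition of equilibrium.

Bounded Borel feedbacks $\alpha_1^*,\dots,\alpha_m^*$ form an **equilibrium** if the following hold for every initial state.

- The equation $\dot x=\sum_j\alpha_j^*(x)$ has a Carathéodory solution on $[0,\infty)$.
- For each $i$, every such solution minimizes the cost of player $i$ among all trajectories of $\dot x=\alpha_i(t)+\sum_{j\ne i}\alpha^*_j(x)$ from that state.

An **$\varepsilon$-equilibrium** is defined in the same way, with minimization up to $\varepsilon$.

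For $u=(u_1,\dots,u_m)$, let $\Gamma u=Du\,Du^T=(\nabla u_i\cdot\nabla u_j)_{ij}$ be its Gram matrix. The Hamilton–Jacobi system for the value functions is

$$u+G_x(\Gamma u)=h,\qquad G_x(A)_i=\sum_j\frac{A_{ij}}{k_j(x)}-\frac{A_{ii}}{2k_i(x)}. \tag{2}$$

A *classical solution* is a $C^1$ solution. A classical solution on $\mathbb R^n$ with bounded gradient gives the equilibrium $\alpha_i^*=-\nabla u_i/k_i$.

### 1.2 Earlier results

Bressan and Priuli [BP] asked about the existence, uniqueness and stability of feedback equilibria beyond the linear-quadratic case. For $n=1$, $m=2$ and $k_i=1$, they proved existence for uniformly increasing costs, and existence and uniqueness for costs close to generic linear ones.

Other results in one state dimension include the following.

- Priuli [P] found piecewise linear costs with no admissible solution.
- Bressan and Nguyen [BN] proved that generic linear-quadratic equilibria persist under nonlinear perturbations.
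- Bressan and Shen [BS1] and Cardaliaguet and Plaskacz [CP] proved finite-horizon existence theorems.
- Jaakkola and Wagener [JW] developed a theory of discontinuous Markov strategies.

In several dimensions, the finite-horizon system is generically not hyperbolic, and its Cauchy problem is ill posed [BS2, B]. The general existence theorems either add noise [BF] or use strategies with memory [THL, A]. To my knowledge, no existence theorem for deterministic feedback equilibria with generic nonlinear costs was known in several dimensions.

### 1.3 New results

**In Theorems 1–4 we assume $n>m\ge2$.**

Let $\mathcal X$ be the Banach space of $C^1$ maps $h:\mathbb R^n\to\mathbb R^m$ with finite norm $|h(0)|+\sup|Dh|$. Write $Z(h)=\{x:\operatorname{rank}Dh(x)<m\}$.

Call a closed set $Z$ **thin** if every absolutely continuous curve satisfies $\dot x=0$ a.e. on $\{t:x(t)\in Z\}$. This is pure 1-unrectifiability. Thin sets are Lebesgue null.

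**Theorem 1 (existence).**

**(a)** *If $h\in\mathcal X$ and $Z(h)$ is thin, the game has infinitely many equilibria that are continuous outside $Z(h)$ and vanish on $Z(h)$. In particular, if $\nabla h_1,\dots,\nabla h_m$ are independent everywhere, it has infinitely many equilibria in continuous strategies, whose values are classical solutions of (2).*

**(b)** *$Z(h)$ is thin for all $h$ in a dense $G_\delta$ subset of $\mathcal X$. Thus a generic game has an equilibrium.*

**(c)** *For every Lipschitz $h$ and every $\varepsilon>0$ there is an $\varepsilon$-equilibrium in continuous strategies. The strategies can be taken smooth if the $k_i$ are smooth.*

Section 6.4 gives smooth costs with no equilibrium in continuous strategies. So the independence hypothesis in the last part of (a) cannot simply be dropped, and one cannot take $\varepsilon=0$ in (c).

The next theorem describes which value functions occur. Let $\Omega\subset\mathbb R^n$ be open and $v\in C^1(\Omega,\mathbb R^m)$. Put

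$$\mathcal A(x)=\{A\in \mathrm{Sym}_m:\ A\ge0,\ \ v(x)+G_x(A)=h(x)\}.$$

We call $v$ a **subsolution** if, for each $x\in\Omega$ and each $\lambda\in\mathbb R^m\setminus\{0\}$, some $A\in\mathcal A(x)$ satisfies

$$\lambda^TA\lambda\le|\nabla(\lambda\cdot v)(x)|^2. \tag{3}$$

It is a **strict** subsolution if strict inequality can always be achieved.

**Theorem 2 (h-principle).**

**(a)** *Let $v$ be a strict subsolution. For every continuous $\varepsilon:\Omega\to(0,\infty)$ there is a classical solution $u$ of (2) on $\Omega$ with $|u-v|<\varepsilon$ and $\operatorname{rank}Du=m$. The gradient $Du$ is locally bounded independently of $\varepsilon$. If $Dv$ is bounded and the matrices $A$ giving strict inequality in (3) can be chosen in a bounded set, then $Du$ is bounded.*

**(b)** *Conversely, if $v\in C^1$ is a locally uniform limit of classical solutions with locally uniformly bounded gradients, then $v$ is a subsolution. For $m=2$ the gradient bound is unnecessary.*

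For two players the condition is explicit. There is a vector $\pi(x)\in\mathbb R^2$, unique up to sign, with $v+G_x(\pi\pi^T)=h$. This is the slope prescribed by the one-dimensional equation of [BP]. The map $v$ is a subsolution exactly when $\Gamma v\ge\pi\pi^T$, and a strict one exactly when $\Gamma v>\pi\pi^T$.

*Example.* Let $m=2$, $n\ge3$, $k_i=1$ and $h=(x_1,x_2)$. The only affine solution is $h-(\frac12,\frac12)$. For a constant $w\in\mathbb R^2$, the map $h-w$ is a subsolution exactly when $w_i=\frac12\pi_i^2+\pi_1\pi_2$ with $|\pi|\le1$. Consequently $h-w$ is a uniform limit of classical equilibrium values if and only if

$$(w_1+w_2-\tfrac12)^2+4(w_1-w_2)^2\le1 .$$

Let $\sigma(P)$ be the square root of the least eigenvalue of $PP^T$.

**Theorem 3 (stability).** *There are $c,C>0$, depending only on $m,n,k_\pm$, with the following property. Let $v\in C^1(\Omega,\mathbb R^m)$ and $\mathcal E=h-v-G_x(\Gamma v)$. Suppose that $|\mathcal E|\le c\,\sigma(Dv)^2$ everywhere. Then for each $\varepsilon>0$ there is a classical solution $u$ with*

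$$|u-v|<\varepsilon,\qquad |Du-Dv|\le C|\mathcal E|^{1/2},\qquad u=v\ \text{ on }\{\mathcal E=0\}.$$

Thus every classical solution $u$ persists under continuous perturbations of $h$ that are bounded pointwise by $c\,\sigma(Du)^2$.

Theorem 3 also gives local non-uniqueness. Let $\varphi\ne0$ be smooth and supported in a closed ball on which $Du$ has rank $m$. Applying the theorem to $v=u+\theta\varphi$, for small $\theta$, gives **infinitely many classical solutions that equal $u$ outside the ball**. No growth condition or jump condition can distinguish them.

For a finite horizon, let the cost be $g_i(x(T))+\int_t^T\frac12k_i(x)|\alpha_i|^2ds$. Feedbacks now depend on $(t,x)$, and the equilibrium conditions are imposed for all initial times and states. The system is

$$\partial_tu=G_x(\Gamma u),\qquad u(T,\cdot)=g. \tag{4}$$

**Theorem 4 (finite horizon).** *Let $g\in\mathcal X$ with $Z(g)$ thin, and let $\varepsilon>0$. There is an equilibrium on $(-\infty,T]\times\mathbb R^n$ whose value $u$ is Lipschitz, satisfies $|u-g|<\varepsilon$, and solves (4) classically for $t<T$, $x\notin Z(g)$. In particular, if $Dg$ has rank $m$ everywhere, (4) has a classical solution for all $t<T$.*

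The local phenomenon does not depend on the isotropy of (1). Consider

$$\dot x=f(x)+\sum_j\Sigma_j(x)\alpha_j,\qquad \int_0^\infty e^{-t}\big[h_i(x)+\tfrac12|\alpha_i|^2\big]dt,$$

with continuous data and $m\ge2$. Put $S_j=\Sigma_j\Sigma_j^T$. For a matrix $P$ with rows $p_i$, put $f^*=f-\sum_jS_jp_j$. The system is

$$u=h+H(x,Du),\qquad H_i(x,P)=p_i\cdot f^*+\tfrac12p_i\cdot S_ip_i. \tag{5}$$

Call $(x,P)$ **nondegenerate** if the vectors $f^*$ and $S_jp_i$ $(i\ne j)$ are linearly independent, and their span contains the range of no $S_j$. For instance, suppose that two players each steer their own point $x_j\in\mathbb R^2$ by $\dot x_j=\alpha_j$. Then $(x,Du)$ is nondegenerate whenever $D_{x_1}u$ and $D_{x_2}u$ are invertible.

**Theorem 5 (control-affine games).** *Let $u$ be a classical solution of (5), with $(x,Du(x))$ nondegenerate on a compact set $\mathsf C$. There are $c,C>0$ with the following property. Let $\varphi\in C^1$ and $\psi\in C^0$ vanish outside $\mathsf C$, with $\delta=\|\varphi\|_{C^1}+\|\psi\|_{C^0}\le c$. For each $\varepsilon>0$, system (5) with costs $h+\psi$ has a classical solution $\tilde u$ such that*

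$$|\tilde u-u-\varphi|<\varepsilon,\qquad|D\tilde u-Du|\le C\sqrt\delta,\qquad \tilde u=u\ \text{ outside }\mathsf C .$$

### 1.4 Method and scope

The method is convex integration, which goes back to Nash [N], Kuiper [K] and Gromov [G]. It has produced continuous weak solutions of determined systems, including the Euler equations [DS] and certain $2\times2$ hyperbolic systems [CVY]. Our basic perturbation is a wave corrected by its second harmonic, as in [K] and [CVY].

System (2) has as many equations as unknowns, and we do not try to cancel its error in one step. We reduce only the *norm* of the error. This is one scalar condition on $m\ge2$ unknowns, and a corrugation almost orthogonal to all the gradients reduces it by a fixed factor. For large data we measure the error as the distance to a moving convex set of Gram matrices. Condition (3) ensures that this set never has to move inward in a direction where the reduction fails.

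Exact existence for *every* cost is not proved here. Genericity refers to the $C^1$ topology, and costs whose critical set contains a smooth curve are covered only by Theorem 1(c). The case $n\le m$ is not treated. Our continuous feedbacks need not have unique trajectories, but all trajectories from a given state have the same costs.

Matrix norms $|\cdot|$ are Frobenius norms, and $\|\cdot\|$ is the operator norm.

## 2. Verification

**Lemma 1.** *Let $Z$ be thin, possibly empty. Let $u$ be Lipschitz on $\mathbb R^n$, a classical solution of (2) outside $Z$, and equal to $h$ on $Z$. Put $\alpha_i^*=-\nabla u_i/k_i$ outside $Z$ and $\alpha_i^*=0$ on $Z$. Then $\alpha^*$ is an equilibrium with value $u$.*

*Proof.* Outside $Z$ the closed-loop field is continuous and bounded. A maximal Peano solution therefore either exists for all time or reaches $Z$, where it can be continued as a constant.

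Consider any trajectory along which all players except $i$ use $\alpha^*$. For a.e. $t$,

$$\frac d{dt}\big(e^{-t}u_i(x)\big)+e^{-t}\Big(h_i+\frac{k_i}2|\alpha_i|^2\Big)=e^{-t}\frac{k_i}2|\alpha_i-\alpha_i^*(x)|^2. \tag{6}$$

When $x(t)\notin Z$, this follows from (2) by completing the square. At almost every time with $x(t)\in Z$ we have $\dot x=0$. Hence $\alpha_i=0$ and $\frac d{dt}u_i(x)=0$, and (6) follows from $u=h$.

Since $\int_0^Te^{-t}|x|\,dt\le C+\int_0^Te^{-t}|\alpha_i|\,dt$, the cost is $+\infty$ unless $\int_0^\infty e^{-t}|\alpha_i|^2dt<\infty$. In the latter case $|x(T)|=O(e^{T/2})$, so $e^{-T}u_i(x(T))\to0$. Integrating (6) shows that the cost is at least $u_i(x(0))$, with equality along every closed-loop solution. ∎

Identity (6) also holds for classical solutions of (5), with $k_i=1$. So the solutions in Theorem 5 give equilibria when $f$, $\Sigma_j$ and $Du$ are bounded. They also do so when $u$ is a stabilizing Riccati solution of a linear-quadratic game. In that case feedbacks have linear growth, and one makes the usual restriction to trajectories with $e^{-t}|x(t)|^2\to0$.

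## 3. Reducing the norm of an error

Let $\Omega\subset\mathbb R^d$ be open and let $E$ be a Euclidean space. Let $J(z,P)\in E$ be a polynomial of degree at most two in $P\in\mathbb R^{m\times d}$, with coefficients continuous in $z\in\Omega$. Write

$$J(z,P+P')=J(z,P)+L_{z,P}P'+Q_z(P',P'),$$

with $Q_z$ symmetric and bilinear. Assume $|Q_z(P',P'')|\le|P'||P''|$. We abbreviate $J(z,\nabla u(z))$ to $Ju(z)$.

For $0<\eta\le1$ set

$$s=\frac\eta{20},\qquad\kappa=\frac{\eta^2}{100},\qquad\tau=\frac{\eta^3}{10^5(d+1)},\qquad\vartheta=\frac{\eta\tau^2}8 .$$

Given $R\in E\setminus\{0\}$ and $\xi\in\mathbb R^d$, put $r=|R|$ and $N=R/r$. For $a\in\mathbb R^m$ define

$$\Lambda a=\frac{L_{z,P}(a\otimes\xi)}{s\sqrt r},\qquad q(a)=Q_z(a\otimes\xi,a\otimes\xi),$$

and let $y=\Lambda^TN\in\mathbb R^m$. We call $R$ **$\eta$-reducible at $(z,P)$** if there are $\xi\in\mathbb R^d$ and $e\in\mathbb R^m$, both of norm at most one, such that

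$$\|\Lambda\|\le1,\qquad|y|>\eta,\qquad y\cdot e=0,\qquad N\cdot q(e)<-\eta. \tag{7}$$

**Lemma 2.** *Let $u\in C^1(\Omega,\mathbb R^m)$. Let $\Pi:\Omega\to E$, $\ell:\Omega\to(0,\infty)$ and $\eta:\Omega\to(0,1]$ be continuous, and put $R=Ju-\Pi$. Suppose that at each point $z$ of $F=\{|R|\ge\ell\}$, the vector $R$ is $\eta$-reducible at $(z,\nabla u(z))$ and $(1-\vartheta)|R|<\ell$.*

*Then there is a continuous $\ell'<\ell$ such that, for every continuous $\varepsilon>0$, some $\tilde u\in C^1$ satisfies*

$$|\tilde u-u|<\varepsilon,\qquad|\nabla\tilde u-\nabla u|\le|R|^{1/2},\qquad|J\tilde u-\Pi|\le\ell'.$$

*Moreover $\tilde u=u$ near every zero of $R$.*

*Proof.* The quantities $r,N,\eta,s,\kappa,\tau,\vartheta$ are functions of the point, determined by the original data.

**Step 1: localization.** At each point of $F$ choose $\xi,e$ as in (7). With these vectors fixed, the inequalities

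$$\|\Lambda\|<\tfrac32,\qquad|y|>\eta,\qquad|y\cdot e|<\kappa,\qquad N\cdot q(e)<-\eta \tag{8}$$

hold on a neighborhood with compact closure in $\{R\ne0\}$.

These neighborhoods, together with $\Omega\setminus F$, cover $\Omega$. Since $\Omega$ has covering dimension $d$, there is a countable, locally finite open refinement in which each point belongs to at most $d+1$ sets. Take a subordinate partition of unity. Keep the sets $U_1,U_2,\dots$ that meet $F$, with their partition functions $\chi_j$. Each $U_j$ has fixed vectors $\xi,e$ satisfying (8). The sum $\chi=\sum\chi_j$ lies in $[0,1]$ and equals $1$ on $F$.

By hypothesis, $r(1-\vartheta\chi)<\ell$ everywhere. Fix a continuous $\ell'$ strictly between these two functions. On $\{R\ne0\}$ define $\delta>0$ by

$$r^2\delta=\ell'^2-r^2(1-\vartheta\chi)^2 .$$

**Step 2: the induction.** We modify $u$ in $U_1,U_2,\dots$ in turn. Denote the current function by $u'$, and put $N'=(Ju'-\Pi)/r$. The $j$th modification will have compact support in $U_j$ and will satisfy the following.

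- **(A)** It changes $u'$, $\nabla u'$ and $N'$ by at most $\varepsilon/(d+2)$, $3\tau\sqrt r$ and $\tau$, respectively.
- **(B)** The increment of $|N'|^2$ is at most $-\frac14\eta\tau^2\chi_j+\delta/(d+1)$.

Suppose the earlier modifications have been made. On $U_j$ put

$$\Lambda'a=\frac{L_{z,\nabla u'}(a\otimes\xi)}{s\sqrt r},\qquad y'=\Lambda'^TN'.$$

Each point has been affected at most $d+1$ times. By (A) and the identity $L_{z,P'}-L_{z,P}=2Q_z(P'-P,\cdot)$,

$$|N'-N|\le(d+1)\tau\le\kappa,\qquad\|\Lambda'-\Lambda\|\le6(d+1)\tau/s\le\kappa .$$

Thus $|N'|\le2$, $\|\Lambda'\|\le2$ and $|y'-y|\le3\kappa$. In particular $|y'|\ge\eta/2$ and $|y'\cdot e|\le4\kappa$.

Let $\bar e$ be the orthogonal projection of $e$ onto $(y')^\perp$. Then $|\bar e-e|\le8\kappa/\eta=0.08\,\eta$. Since $N'\cdot q(\bar e)\le N\cdot q(e)+2|\bar e-e|+\kappa$, we obtain

$$\mu:=-N'\cdot q(\bar e)\in[\eta/2,\,2].$$

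**Step 3: the loop.** Put $b=\tau\sqrt{\chi_j}$ and

$$a(z,\phi)=b\,\bar e\cos\phi+\frac{b^2\mu\,y'}{2s|y'|^2}\cos2\phi .$$

The second term has norm at most $40b^2/\eta^2\le\eta b/1000$. Hence

$$|a|\le2b,\qquad 2s\,y'\cdot a=\mu b^2\cos2\phi,\qquad N'\cdot q(a)\le-\mu b^2\cos^2\phi+\frac{\eta b^2}{100}.$$

Adding $\sqrt r\,a\otimes\xi$ to $\nabla u'$ changes $N'$ by exactly $\Delta=s\Lambda'a+q(a)$. We have $|\Delta|\le4sb+4b^2\le5sb\le\tau/4$. For every $\phi$,

$$\begin{aligned}|N'+\Delta|^2-|N'|^2&=2s\,y'\cdot a+2N'\cdot q(a)+|\Delta|^2\\&\le\mu b^2(\cos2\phi-2\cos^2\phi)+\frac{\eta b^2}{50}+\frac{\eta b^2}{16}\\&\le-\frac{\eta b^2}4 .\end{aligned}\tag{9}$$

**Step 4: realizing the loop.** The coefficients of $\cos\phi$ and $\cos2\phi$ in $\sqrt r\,a$ are continuous and compactly supported in $U_j$. Approximate them uniformly by $a_1,a_2\in C_c^\infty(U_j,\mathbb R^m)$. Add to $u'$ the function

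$$\frac{a_1(z)}\omega\sin(\omega\,\xi\cdot z)+\frac{a_2(z)}{2\omega}\sin(2\omega\,\xi\cdot z).$$

Choose the approximations fine enough, and then $\omega$ large enough. This function is then as small as we wish, and its gradient is as close as we wish to $\sqrt r\,a(z,\omega\xi\cdot z)\otimes\xi$. The functions $\varepsilon,r,\tau,\delta$ have positive lower bounds on $U_j$. So Step 3 gives (A) and (B).

By local finiteness, the modifications define $\tilde u\in C^1$, equal to $u$ near each zero of $R$. Property (A) gives the first two estimates of the lemma. Property (B) gives

$$|J\tilde u-\Pi|^2\le r^2(1-2\vartheta\chi+\delta)\le\ell'^2 .$$

This is the third estimate. ∎

## 4. Prescribing the Gram matrix

Assume $n>m\ge2$. We treat two cases together.

- *Stationary:* $z=x$, $E=\mathrm{Sym}_m$ and $Ju=\Gamma u$.
- *Evolutionary:* $z=(t,x)$, $E=\mathbb R^m\times\mathrm{Sym}_m$ and $Ju=(\partial_tu,\Gamma u)$.

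In both cases $Du$ and $\Gamma u$ involve only derivatives in $x$. We write elements of $E$ as $(p,S)$. In the stationary case, all components associated with time are omitted.

Let $\mathcal R$ be the compact set of unit vectors $(p,S)$ such that either $S\ge0$ or the matrix $[\,p\ \ S\,]$ has rank at most one. For $(p,S)\in\mathcal R$, either $S\ge0$ or $S=-\lambda\lambda^T$ for some $\lambda\neq0$.

**Lemma 3.** *There is a continuous function $\gamma\mapsto\eta(\gamma)\in(0,1]$ on $(0,1]$ with the following property. Let $|N|=1$ and $\operatorname{dist}(N,\mathcal R)\ge\gamma$. Suppose $\Gamma u(z)\ge rI$ with $r>0$. In the evolutionary case suppose also $r\le1$. Then $rN$ is $\eta(\gamma)$-reducible at $(z,\nabla u(z))$.*

*Proof.* Let $N=(p,S)\notin\mathcal R$. Choose $e$ with $|e|\le1$ and $e^TSe<0$. The range of $[\,p\ \ S\,]$ has dimension at least two. So there is $(c_0,c)\in\mathbb R\times\mathbb R^m$ with

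$$|c_0|+2|c|=1,\qquad y:=c_0p+2Sc\ne0,\qquad y\cdot e=0.$$

For nearby $N$, keep $(c_0,c)$ and project $e$ onto the new $y^\perp$. By compactness we can therefore achieve $|y|>\eta$ and $e^TSe<-4\eta$ on $\{\operatorname{dist}(N,\mathcal R)\ge\gamma\}$, with $\eta>0$ depending only on $\gamma$ and $m$. Smaller values of $\eta$ also work, and a value that works for $\gamma$ works for all larger $\gamma$. So $\eta$ can be chosen continuous.

The least-norm solution of $Du\,\xi'=s\sqrt r\,c$ has norm at most $s|c|<\frac12$. Since $n>m$, we can add a vector in $\ker Du$ to obtain $|\xi'|=\frac12$. Put $\xi=(s\sqrt r\,c_0,\xi')$. Then $|\xi|\le1$ and

$$\Lambda a=(c_0a,\ ac^T+ca^T),\qquad\Lambda^TN=y,\qquad N\cdot q(e)=\tfrac14e^TSe .$$

This proves (7). ∎

**Proposition 4.** *Let $K(z,w)\subset E$ be nonempty compact convex sets that depend continuously, in the Hausdorff metric, on $(z,w)\in\Omega\times\mathbb R^m$. Let $v\in C^1(\Omega,\mathbb R^m)$ and $Y=Jv$. Assume that at each $z$:*

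*(i) the matrix components of $Y$ and of all elements of $K(z,v(z))$ are positive definite;*

*(ii) $\max_{A\in K(z,v(z))}N\cdot(A-Y)>0$ for every $N\in\mathcal R$.*

*Then for every continuous $\varepsilon>0$ there is $u\in C^1$ with $|u-v|<\varepsilon$ and*

$$Ju(z)\in K(z,u(z))\qquad\text{for all }z\in\Omega .$$

*Moreover $u(z)=v(z)$ wherever $Y(z)\in K(z,v(z))$.*

*Proof.* Choose continuous functions $\rho>0$ and $0<\gamma\le1$ such that, for $K=K(z,v(z))$,

$$\begin{gathered}|A-Y|<\rho\quad\text{for all }A\in K,\\ \text{the matrix components of }Y\text{ and of all }A\in K\text{ are }>4\gamma\rho I,\\ M(N):=\max_{A\in K}N\cdot(A-Y)>2\gamma\rho\quad\text{for all }N\in\mathcal R .\end{gathered}\tag{10}$$

In the evolutionary case decrease $\gamma$ so that $2\gamma\rho\le1$. Decrease $\varepsilon$ so that (10) holds for $K=K(z,w)$ whenever $|w-v(z)|\le\varepsilon(z)$.

Take $\eta=\eta(\gamma)$ from Lemma 3, with the corresponding $\vartheta$. Define

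$$\delta_j=(1-\gamma\vartheta/3)^j,\qquad\ell_j=\gamma\rho\,\delta_j,\qquad K_j(z,w)=(1-\delta_j)K(z,w)+\delta_jY(z).$$

Starting from $u_0=v$, we construct $u_j\in C^1$ such that $|u_{j+1}-u_j|<2^{-j-2}\varepsilon$ and

$$\operatorname{dist}\big(Ju_j,K_j(z,u_j)\big)<\ell_j. \tag{11}$$

For $j=0$ this distance is zero.

Given $u_j$, evaluate all the sets at $(z,u_j(z))$. Let $\Pi$ be the point of $K_{j+1}$ nearest to $Ju_j$. It depends continuously on $z$. Put $R=Ju_j-\Pi$.

The Hausdorff distance between $K_j$ and $K_{j+1}$ is at most $(\delta_j-\delta_{j+1})\rho=\vartheta\ell_j/3$. Therefore

$$|R|<(1+\vartheta/3)\ell_j\le2\gamma\rho\,\delta_j,\qquad(1-\vartheta)|R|<\ell_{j+1}.$$

By (10) we also have $\Gamma u_j\ge(4\gamma\rho-|R|)I\ge|R|I$.

Consider a point where $|R|\ge\ell_{j+1}$, and put $N=R/|R|$. Since $N$ is an outer normal to $K_{j+1}$ at $\Pi$,

$$N\cdot(Ju_j-Y)-(1-\delta_{j+1})M(N)=|R|\ge\ell_{j+1}.$$

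On the other hand, (11) gives

$$N\cdot(Ju_j-Y)-(1-\delta_j)M(N)<\ell_j .$$

Subtracting yields $M(N)<\gamma\rho$. The function $M$ is $\rho$-Lipschitz, so (10) implies $\operatorname{dist}(N,\mathcal R)\ge\gamma$. By Lemma 3, $R$ is $\eta$-reducible.

Apply Lemma 2 with $\ell=\ell_{j+1}$ to obtain $u_{j+1}$. Take $|u_{j+1}-u_j|$ less than $2^{-j-2}\varepsilon$, and so small that replacing $u_j$ by $u_{j+1}$ moves $K_{j+1}$ by less than $\ell_{j+1}-\ell'$. Then (11) holds for $j+1$, and

$$|\nabla u_{j+1}-\nabla u_j|\le(2\gamma\rho)^{1/2}(1-\gamma\vartheta/3)^{j/2}. \tag{12}$$

So $u_j$ converges in $C^1_{\rm loc}$, and its limit satisfies the inclusion.

Finally, suppose $Y(z)\in K(z,v(z))$. Then $Y(z)\in K_j(z,v(z))$ for all $j$. By induction $R(z)=0$ at every step, so every $u_j$ equals $v$ near $z$. ∎

Summing (12) gives a quantitative statement. In the stationary case, if (10) holds with a constant $\gamma$, then

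$$|Du-Dv|\le C(\gamma,m,n)\sqrt\rho. \tag{13}$$

## 5. Proofs of Theorems 2 and 3

We use two algebraic facts about the game. Let $\mathbf 1=(1,\dots,1)^T$ and define

$$B(x)=\operatorname{diag}(k_i)\big[(2m-1)I-\mathbf 1\mathbf 1^T\big]\operatorname{diag}(k_i),\qquad G_x^+(w)=\operatorname{diag}(2k_iw_i).$$

The bracket has eigenvalues $2m-1$ and $m-1$. Thus $B$ is bounded and uniformly positive definite. Direct substitution gives

$$G_x(B(x))=0,\qquad G_x(G_x^+(w))=w .$$

Consequently

$$\Theta_{x,w}A=A+G_x^+\big(h(x)-w-G_x(A)\big)$$

is an affine projection of $\mathrm{Sym}_m$ onto $\{A:w+G_x(A)=h(x)\}$.

For $m=2$ this affine space is a line parallel to $B(x)$. Its positive semidefinite part is a ray $\{\pi\pi^T+\zeta B:\zeta\ge0\}$, whose endpoint depends continuously on $(x,w)$. This justifies the two-player description given after Theorem 2.

**Proof of Theorem 2(a).** Strictness implies $\Gamma v>0$. Fix $x_0\in\Omega$. By compactness of the unit sphere, finitely many matrices $A_1,\dots,A_p\in\mathcal A(x_0)$ suffice to give strict inequality in (3) for every $\lambda\ne0$. Adding a small positive multiple of $B(x_0)$, we may assume they are positive definite. Adding a large multiple of $B(x_0)$ to $A_1$, we get $A_0\in\mathcal A(x_0)$ with $A_0>\Gamma v(x_0)$.

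The polytope $\mathcal P=\operatorname{conv}\{A_0,\dots,A_p\}$ satisfies (i) and (ii) at $x_0$. Indeed, $A_0$ handles $N\ge0$, and the other matrices handle $N=-\lambda\lambda^T$. On a neighborhood of $x_0$, the sets $\Theta_{x,v(x)}\mathcal P$ still satisfy (i) and (ii), and they lie within distance one of $\mathcal P$.

Take a locally finite partition of unity $\chi_j$ subordinate to these neighborhoods, with corresponding polytopes $\mathcal P_j$. Form the Minkowski sum

$$K(x,w)=\sum_j\chi_j(x)\,\Theta_{x,w}\mathcal P_j .$$

Conditions (i) and (ii) are preserved under such convex combinations. Every $A\in K(x,w)$ satisfies $w+G_x(A)=h(x)$. Proposition 4 therefore gives a classical solution $u$, and $\Gamma u>0$ by (10).

We may assume $\varepsilon\le1$. The gradient bounds then follow from $\Gamma u\in K(x,u)$: the sets $K$ do not depend on $\varepsilon$, and under the boundedness hypothesis the $\mathcal P_j$ can be chosen uniformly bounded. ∎

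**Proof of Theorem 2(b).** Let $u^\nu\to v$ be classical solutions, and fix $x_0$ and $\lambda$. Let $x_\nu$ minimize $\lambda\cdot(u^\nu-v)+|x-x_0|^2$ on a small closed ball about $x_0$. Then $x_\nu\to x_0$. So for large $\nu$ the minimum is interior, and

$$\nabla(\lambda\cdot u^\nu)(x_\nu)\to\nabla(\lambda\cdot v)(x_0).$$

Any limit point $A$ of $\Gamma u^\nu(x_\nu)$ belongs to $\mathcal A(x_0)$ and satisfies (3) with equality.

For $m=2$, use instead the endpoints $\pi_\nu\pi_\nu^T\le\Gamma u^\nu(x_\nu)$ of the rays described above. They converge without any gradient bound, and their limit satisfies (3). ∎

**Proof of Theorem 3.** Fix a constant $M_0$ with $M_0B\ge(2k_++1)I$. On $\Omega'=\{\mathcal E\ne0\}$ take the segments

$$K(x,w)=\big\{\Theta_{x,w}\Gamma v+\zeta M_0|\mathcal E|B:\ -1\le\zeta\le1\big\}.$$

For $w=v(x)$ the center is $\Gamma v+G_x^+(\mathcal E)$. So the endpoints $A_\pm$ satisfy $\pm(A_\pm-\Gamma v)\ge|\mathcal E|I$. Each $N\in\mathcal R$ is semidefinite with $|\operatorname{tr}N|\ge1$, and hence $M(N)\ge|\mathcal E|$.

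Also $|A-\Gamma v|<C_1|\mathcal E|$ on this segment, for a constant $C_1\ge1$. Thus (10) holds with

$$\rho=C_1|\mathcal E|,\qquad\gamma=\frac1{4C_1},\qquad\text{provided }c=\frac1{C_1+2}.$$

Proposition 4 and (13) give a solution on $\Omega'$ with $|Du-Dv|\le C|\mathcal E|^{1/2}$. We may require $|u-v|<\min\{\varepsilon,\operatorname{dist}(x,\Omega\setminus\Omega')^2\}$.

Set $u=v$ on $\Omega\setminus\Omega'$. At each point of this set, $u-v$ is differentiable with derivative zero. The gradient estimate shows that its derivative is continuous there. So $u$ is a classical solution on $\Omega$. ∎

## 6. Existence of equilibria

### 6.1 Proofs of Theorems 1(a) and 4

On $\Omega=\mathbb R^n\setminus Z(h)$, the map $v=h$ is a strict subsolution: take $A=0$ in (3). Theorem 2 gives a classical solution on $\Omega$ with bounded gradient of rank $m$, and with

$$|u-h|<\min\{1,\operatorname{dist}(x,Z(h))^2\}.$$

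Set $u=h$ on $Z(h)$. Then $u$ is differentiable everywhere with bounded derivative, so it is Lipschitz. Lemma 1 gives an equilibrium. Modifying $u$ in a ball inside $\Omega$, as described after Theorem 3, gives infinitely many. This proves Theorem 1(a).

For Theorem 4, take $\Omega=(-\infty,T)\times(\mathbb R^n\setminus Z(g))$ and $v(t,x)=g(x)$. Then $Y=(0,\Gamma g)$. Choose a continuous function $a_->0$ and a constant $a_+$ with $a_-B<\Gamma g<a_+B$ on $\Omega$. Put

$$K=\big\{(G_x(A),A):\ \tfrac12a_-B\le A\le a_+B\big\}.$$

These sets vary continuously and satisfy (i). To check (ii) for $N=(p,S)\in\mathcal R$, choose $A$ as follows.

- If $S\ge0$ and $S\ne0$, take $A=a_+B$.
- If $S=-\lambda\lambda^T\neq0$, take $A=a_-B$.
- If $S=0$, take $A=a_-B+\zeta G_x^+(p)$ with $\zeta>0$ small.

Proposition 4 gives a classical solution of $\partial_tu=G_x(\Gamma u)$ on $\Omega$ with bounded derivatives. We may require $|u-g|<\min\{\varepsilon,\operatorname{dist}(z,\Omega^c)^2\}$. Extended by $g$, the function $u$ is Lipschitz and has the required terminal value.

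Define the feedbacks as in Lemma 1. Closed-loop solutions exist for the same reason as before. Along any unilateral deviation,

$$\frac d{dt}u_i(t,x)+\frac{k_i}2|\alpha_i|^2=\frac{k_i}2|\alpha_i-\alpha_i^*|^2\quad\text{a.e.}$$

Outside $Z(g)$ this follows from the equation. At almost every time spent in $Z(g)$, all three terms vanish. Integration proves the equilibrium property. ∎

### 6.2 Proof of Theorem 1(b)

We test thinness on curves whose velocities lie in a small ball, as in the study of purely unrectifiable sets in [ACP].

For each unit vector $e$, rotate a standard periodic triangulation of $\mathbb R^n$ so that no facet is parallel to $e$. There are finitely many unit facet normals $\nu$. So there are a closed ball $W$ centered at $e$ and a constant $c>0$ with $|\nu\cdot e'|\ge c$ for all these $\nu$ and all $e'\in W$. Fix finitely many such balls whose interiors cover the unit sphere.

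For one of these balls $W$ and an integer $j\ge1$, let $\mathcal C$ be the set of Lipschitz curves $x:[0,1]\to\mathbb R^n$ with $|x(0)|\le j$ and $\dot x\in W$ a.e. It is compact in the uniform topology. Put

$$\mathcal U(W,j)=\big\{h\in\mathcal X:\ \operatorname{meas}\,x^{-1}(Z(h))<1/j\ \text{ for all }x\in\mathcal C\big\}.$$

*This set is open.* Suppose $h_l\to h$, and $x_l\in\mathcal C$ spends time at least $1/j$ in $Z(h_l)$. Pass to a subsequence with $x_l\to x\in\mathcal C$. If $x_l(t)\in Z(h_l)$ for infinitely many $l$, then $x(t)\in Z(h)$. The set of such $t$ has measure at least $1/j$. So $h\notin\mathcal U(W,j)$.

*This set is dense.* Let $h\in\mathcal X$, and work in a ball much larger than the region visited by the curves of $\mathcal C$. Interpolate $h$ piecewise affinely on a fine dilate of the triangulation associated with $W$. The interpolant is close to $h$ in $W^{1,\infty}$. Add a small generic linear map, so that each of its finitely many affine pieces has rank $m$. Mollify at scale $\delta$, and join the result to $h$ with a fixed cutoff away from the curves.

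The resulting map is close to $h$ in $\mathcal X$. In the region visited by the curves, its critical set lies within distance $\delta$ of finitely many hyperplanes that do not depend on $\delta$. Each curve crosses each hyperplane monotonically, with normal speed at least $c$. It therefore spends time $O(\delta)$ in the critical set, uniformly over $\mathcal C$. For small $\delta$ the map belongs to $\mathcal U(W,j)$.

By Baire's theorem, the intersection of the sets $\mathcal U(W,j)$ is a dense $G_\delta$. Let $h$ belong to it. A short piece of any unit-speed $C^1$ curve has its velocity in one of the balls $W$, so it spends zero time in $Z(h)$. Hence every $C^1$ curve has zero velocity at almost every time spent in $Z(h)$.

An absolutely continuous curve on a compact interval agrees with a $C^1$ curve outside a set of arbitrarily small measure [F, 3.1.16]. Their derivatives agree a.e. on the coincidence set. So $Z(h)$ is thin. ∎

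### 6.3 Proof of Theorem 1(c)

**Lemma 5.** *For every Lipschitz $h:\mathbb R^n\to\mathbb R^m$ and every $\varepsilon>0$, there is a smooth $v$ with bounded gradient such that $|v-h|\le\varepsilon$ everywhere and $|Dv|\le\varepsilon$ on $Z(v)$.*

*Proof.* **Step 1.** Let $L>1$. We construct a diffeomorphism $\psi$ of $\mathbb R^2$, commuting with integer translations, such that $|D\psi\,e|\ge2L|e|$ along $\mathbb R\times\mathbb Z$.

Start with $\psi_0(x,y)=(\beta(x),\,y+L\sin2\pi\beta(x))$. Here $\beta$ is an increasing diffeomorphism with $\beta(x+1)=\beta(x)+1$, chosen so that $x\mapsto\psi_0(x,0)$ has constant speed. This speed is at least $4L$.

Choose a smooth periodic function $\zeta(x)$ such that $D\psi_0$ maps $(\zeta,1)$ and $(1,0)$ to orthogonal vectors. Precompose with

$$(x,y)\mapsto\Big(x+\zeta(x)\frac{\sin2\pi jy}{2\pi j},\ y\Big),$$

which is a diffeomorphism for a large integer $j$. Along $\mathbb R\times\mathbb Z$, the two columns of the derivative are now orthogonal, and the first is unchanged. Finally precompose with a diffeomorphism of the $y$-axis that commutes with integer translations, fixes the integers, and has large derivative there. This makes the second column long, and gives $\psi$.

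**Step 2.** Let $\mathcal H=\{x:x_n\in\frac12\mathbb Z\}$. For $i<n$, let $\Psi_i$ act on the coordinates $(x_i,x_n)$ by $\psi(l_i\,\cdot)/l_i$, where $l_i$ is a positive even integer. It moves points by $O(1/l_i)$. Its planar derivative expands by at least $L$ on a uniform neighborhood of $\mathcal H$.

Put $\Psi=\Psi_1\circ\dots\circ\Psi_{n-1}$. Choose $l_1\ll l_2\ll\dots\ll l_{n-1}$ so that, starting from a point of $\mathcal H$, each factor is evaluated in its neighborhood of expansion. Then no factor of $D\Psi$ shortens any vector.

The $i$th coordinate of a vector $e$ is unchanged until $D\Psi_i$ acts, after which the vector has length at least $L|e_i|$. The first factor to act also gives length at least $L|e_n|$. Thus $|D\Psi\,e|\ge L|e|/\sqrt n$ on $\mathcal H$. By periodicity there is $\delta>0$ such that

$$\|D\Psi(x)^{-1}\|\le2\sqrt n/L\qquad\text{whenever }\operatorname{dist}(x,\mathcal H)\le\delta .$$

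**Step 3.** The torus $\mathbb T^{m-1}=\mathbb R^{m-1}/\mathbb Z^{m-1}$ embeds as a hypersurface in $\mathbb R^m$. A rescaled collar gives a smooth map $\omega:\mathbb T^{m-1}\times[-1,1]\to\mathbb R^m$ with $\sigma(D\omega)>\operatorname{Lip}h$.

Let $\varphi:\mathbb R\to[-1,1]$ be smooth and 1-periodic, with $|\varphi'|\le1$, and with $|\varphi'|=1$ outside the $\delta$-neighborhood of $\frac12\mathbb Z$. Put

$$V(x)=\omega(x_1,\dots,x_{m-1},\varphi(x_n)).$$

Let $\bar h$ be a mollification of $h$ with $|\bar h-h|\le\varepsilon/2$. For $r>0$ define $v$ by

$$v(r\Psi(x))=\bar h(rx)+rV(x).$$

Then

$$Dv(r\Psi(x))=\big(D\bar h(rx)+DV(x)\big)D\Psi(x)^{-1}.$$

The first factor is bounded by a constant $C_2$ independent of $L,\delta,r$. It has rank $m$ when $\operatorname{dist}(x,\mathcal H)>\delta$. Therefore $Dv$ is bounded, and $|Dv|\le2\sqrt n\,C_2/L$ on $Z(v)$.

Choose $L$ large. Since $V$ and $\Psi-\mathrm{id}$ are bounded, choosing $r$ small then gives $|v-h|\le\varepsilon$. ∎

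Now fix $\varepsilon>0$. By Lemma 5 there is a smooth $v$ with bounded gradient such that $|v-h|\le\varepsilon$, and $|G_x(\Gamma v)|<\varepsilon$ on a neighborhood of $Z(v)$.

On $\Omega=\mathbb R^n\setminus Z(v)$, choose a continuous $a_->0$ and a constant $a_+$ with $a_-B<\Gamma v<a_+B$. Apply Proposition 4 to

$$K(x)=\operatorname{conv}\Big\{a_-B,\ \ a_+B,\ \ \frac{\varepsilon\,\Gamma v}{\max\{\varepsilon,|G_x(\Gamma v)|\}}\Big\}.$$

We obtain $u$ with bounded gradient, $|u-v|<\varepsilon$ and $|G_x(\Gamma u)|\le\varepsilon$. Near $Z(v)$ we have $\Gamma v\in K$, and hence $u=v$. So $u$ extends to a $C^1$ map on $\mathbb R^n$ with the same bounds.

After a uniform $C^1$ approximation, we may assume that $u$ is smooth, $|u-h|\le3\varepsilon$ and $|G_x(\Gamma u)|\le2\varepsilon$. By Lemma 1, the feedbacks $-\nabla u_i/k_i$ form an equilibrium for the costs $\tilde h=u+G_x(\Gamma u)$. Since $|\tilde h-h|\le5\varepsilon$, they form a $10\varepsilon$-equilibrium for $h$. ∎

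### 6.4 A smooth game with no continuous equilibrium

Let $k_i=1$ and $h_2=\dots=h_m=0$. Let $h_1$ be a smooth function of $x_1$ with $0\le h_1+|x_1|\le\frac14$ and $h_1=-|x_1|$ for $|x_1|\ge1$. Suppose $\alpha^*$ is an equilibrium in continuous strategies.

Each player $i\ge2$ can obtain cost zero by doing nothing. By continuity, $\alpha_i^*\equiv0$. Player 1 therefore solves an ordinary control problem, whose optimal controls are parallel to $e_1$. The cost of player 1 is at least

$$-|x_1(0)|+\int_0^\infty e^{-t}\big(\tfrac12|\alpha_1|^2-|\alpha_1|\big)dt\ \ge\ -|x_1(0)|-\tfrac12 .$$

If $|x_1(0)|\ge1$, this value is attained exactly by moving outward at unit speed. So $\alpha_1^*(\pm e_1)=\pm e_1$, and $\alpha_1^*$ vanishes at some point $x$ of the first axis.

Resting at $x$ is then a closed-loop solution, with cost at least $-|x_1|$. Moving outward costs at most $-|x_1|-\frac14$. This is a contradiction.

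## 7. Proof of Theorem 5

We apply Lemma 2 with $J=H$. Multiplying the equation by a small constant gives the normalization of $Q$ near $\mathsf C$; we suppress this constant.

Put $\mu_j=\xi\cdot S_j\xi$. Expanding $H(x,P+a\otimes\xi)$ gives

$$\big(L(a\otimes\xi)\big)_i=a_i\,f^*\cdot\xi-\sum_{j\ne i}a_j\,(S_jp_i)\cdot\xi,\qquad q(a)_i=\tfrac12\mu_ia_i^2-a_i\sum_j\mu_ja_j .$$

**Every small error is reducible.** Fix a nondegenerate $(x,P)$ and a unit vector $N\in\mathbb R^m$. The orthogonal complement of the vectors $f^*$ and $S_jp_i$ $(i\ne j)$ is contained in no $\ker S_j$. So it contains a vector $\xi_0$, with $|\xi_0|=\frac12$, for which all $\mu_j>0$. For this vector $L(\cdot\otimes\xi_0)=0$.

There is a unit vector $e$ with $N\cdot q(e)<0$ at $\xi_0$. If some $N_i>0$, take $e=e_i$, since $q(e_i)=-\frac12\mu_ie_i$. Otherwise all $N_i\le0$ and, after relabelling, $N_1<0$. Take $e$ proportional to $\mu_2e_1-\mu_1e_2$. Then all components of $q(e)$ are nonnegative, and the first is positive.

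Next, $N\cdot L(a\otimes\xi)=a\cdot\mathsf W\xi$, where the $j$th row of $\mathsf W$ is

$$N_jf^*-\sum_{i\ne j}N_i\,S_jp_i .$$

This matrix has rank at least two. Indeed, suppose $N_1\ne0$. In the independent family $f^*,S_jp_i$, the first row has a nonzero $f^*$ component and no $S_2p_1$ component. The second row has a nonzero $S_2p_1$ component.

Hence we can choose $\xi_1$ with

$$\mathsf W\xi_1\ne0,\qquad \mathsf W\xi_1\perp e,\qquad\|L(\cdot\otimes\xi_1)\|<1 .$$

For $\xi=\xi_0+s\sqrt r\,\xi_1$ we have $\Lambda=L(\cdot\otimes\xi_1)$ and $y=\mathsf W\xi_1$. So (7) holds for all sufficiently small $\eta$ and $r$.

These choices persist for nearby $(x,P,N)$. Keep $\xi_1$, and project $\xi_0$ and $e$ onto the corresponding orthogonal complements, which vary continuously. By compactness there are constants $\eta,r_0>0$ and a neighborhood $\mathcal N$ of $\{(x,Du(x)):x\in\mathsf C\}$ such that every $R$ with $0<|R|\le r_0$ is $\eta$-reducible throughout $\mathcal N$.

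**Iteration.** Put $u_0=u+\varphi$, and for each iterate write

$$R_j=H(x,Du_j)+h+\psi-u_j .$$

The error $R_0$ vanishes outside $\mathsf C$, and $|R_0|\le C\delta$. On $\Omega=\{R_0\ne0\}$ set $\ell_j=2|R_0|(1-\vartheta)^j$.

Suppose $|R_j|<\ell_j$. Apply Lemma 2 with $\Pi=u_j-h-\psi$ and $\ell=\ell_{j+1}$, taking $|u_{j+1}-u_j|<\ell_{j+1}-\ell'$. This gives $|R_{j+1}|<\ell_{j+1}$. The total change in the gradient is at most

$$\sum_j\ell_j^{1/2}\le C|R_0|^{1/2}\le C'\sqrt\delta .$$

So, if $c$ is small, all the pairs $(x,Du_j(x))$ remain in $\mathcal N$ and all $\ell_j\le r_0$. The iteration therefore continues indefinitely and converges in $C^1_{\rm loc}(\Omega)$ to a solution $\tilde u$.

We can also require $\sum_j|u_{j+1}-u_j|<\min\{\varepsilon,\operatorname{dist}(x,\Omega^c)^2\}$. As in the proof of Theorem 3, setting $\tilde u=u_0$ outside $\Omega$ gives a classical solution with all the stated properties. ∎
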